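\documentclass[12pt,oneside]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}

\title[Self-similar sets and spectral synthesis]{Self-similar sets on the line without spectral synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 43A45; Secondary 42A38, 28A80}
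\keywords{spectral synthesis, self-similar sets, pseudomeasures, Fourier algebra}

\begin{document}

\begin{abstract}
Herz proved in 1956 that the ternary Cantor set is a set of spectral synthesis. We show that this property is not shared by all self-similar subsets of the line. There is an absolute constant $N_0$ such that, whenever
$$N\geq N_0\text{ and }0<r\leq\frac{1}{N_0N},$$
some system of $N$ similarities of $\R$ with common ratio $r$ has a strongly separated attractor that is not a set of synthesis. No arithmetic condition is placed on $r$, and every Hausdorff dimension strictly between zero and one occurs. The pseudomeasure that detects the failure is a telescoping series of finite differences on a thin subset. The digits encode a finite directed graph, which allows us to build a function in the Fourier algebra that vanishes on the whole attractor and is not annihilated by this pseudomeasure. When $r^{-1}$ is an integer, irrational digits are necessary for such an example.
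\end{abstract}

\maketitle

\section{Introduction}

Is every self-similar subset of the line a set of spectral synthesis? Two classical examples frame the question. Schwartz \cite{Sw48} showed that synthesis fails for the unit sphere in $\R^3$, where the normal derivative of surface measure has a bounded Fourier transform and does not annihilate all smooth functions vanishing on the sphere. Herz \cite{He56} showed that synthesis holds for the ternary Cantor set, because a distribution with bounded Fourier transform on this set can be moved, at every scale, to nearby points of an arithmetic progression without leaving the set. Malliavin \cite{Ma59} later found compact subsets of the line for which synthesis fails, but his sets are level sets of irregular functions, and no geometric regularity comes with them.

The sets that generalize the example of Herz are the homogeneous perfect sets of Kahane and Salem \cite{KS63}, which in current terminology are self-similar sets with a single contraction ratio and disjoint pieces. The method of Herz covers sets defined by omitting digits in an integer base. Meyer proved synthesis for the symmetric Cantor set with two pieces and ratio $r<\frac12$ whenever $r^{-1}$ is a Pisot number, see \cite{Me72,Sr71}. For symmetric sets with varying ratios, Schneider \cite{Sn69} obtained synthesis when the ratios are square summable, and Vlas\'ak \cite{Vl26} recently obtained it for a random family outside that range. All of these results are positive, and to our knowledge no self-similar subset of the line was known to fail synthesis. We construct such sets in this paper.

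The difficulty is that failure of synthesis does not pass from a subset to a larger set. The ternary set itself contains closed subsets for which synthesis fails, as one sees from the tensor algebra method of Varopoulos \cite{Va67}. A counterexample needs a function that vanishes on the entire self-similar set, and every string of digits contributes a point of that set. Moreover, the constructions that defeat synthesis change from one scale to the next, while a self-similar set offers the same finitely many choices at all scales.

We deal with both points through the choice of digits. The digits are indexed by the edges of a finite graph, and a schedule that changes with the scale is written into the expansions of a few of them in powers of $r$. The strings that follow the schedule form a thin set, which carries a pseudomeasure playing the role of a derivative. The use of a derivative goes back to Schwartz and Malliavin, and the use of a thin product set goes back to Varopoulos. The main new point is that a string cannot leave the schedule without displaying, at the place where it first does so, the number needed to correct our function on that part of the set. This makes the corrections summable in the Fourier algebra.

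\subsection{Sets of synthesis and self-similar sets}

Our Fourier transform is
$$\widehat\nu(\lambda)=\int e^{-2\pi i\lambda x}d\nu(x).$$
The Fourier algebra $A(\R)$ consists of the functions $f=\widehat g$ with $g\in L^1(\R)$, and $\|f\|_A=\|g\|_1$. A pseudomeasure is a tempered distribution $S$ for which $\|S\|_{PM}=\|\widehat S\|_\infty$ is finite. It acts on $A(\R)$ by $\langle S,\widehat g\rangle=\int\widehat S g$, so that $|\langle S,f\rangle|\leq\|S\|_{PM}\|f\|_A$. We write $|V|$ for the Lebesgue measure of $V\subset\R$, and $X\lesssim Y$ means that $X\leq CY$ with a constant $C$ that does not depend on the stage of the construction or on the frequency.

\begin{definition}
A compact set $E\subset\R$ is a set of synthesis if $\langle S,f\rangle=0$ for every pseudomeasure $S$ supported in $E$ and every $f\in A(\R)$ that vanishes on $E$.
\end{definition}

For $0<r<1$ and a nonempty finite set $D\subset\R$ of digits, put
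$$E(r,D)=\left\{\sum_{m=1}^\infty d_mr^m:d_m\in D\right\}.$$
This is the attractor of the maps $x\mapsto r(x+d)$ with $d\in D$. It is strongly separated if its images under these maps are pairwise disjoint. In that case each point has exactly one string of digits, every function of finitely many digits is locally constant on the set, and the Hausdorff dimension is $\log\#D/\log(1/r)$, see \cite{Hu81}.

\subsection{The counterexample and the role of the digits}

\begin{theorem}\label{thm:main}
There is an absolute constant $N_0$ with the following property. Let $N\geq N_0$ be an integer and let $0<r\leq\frac{1}{N_0N}$. Then there are real numbers $u_1,\ldots,u_N$ and integers $n_1,\ldots,n_N$ such that, for almost every $\gamma\in[1,2]$, the set
$$D=\{\gamma u_i+n_i:1\leq i\leq N\}$$
has $N$ elements, and $E(r,D)$ is strongly separated and is not a set of synthesis.
\end{theorem}

The theorem allows $r^{-1}$ to be any sufficiently large integer or Pisot number, so the results of Herz and Meyer do not extend to arbitrary digits. The next statement, proved by a variant of the argument of Herz, shows that in an integer base the digits are responsible for the failure.

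\begin{proposition}\label{prop:rational}
If $M\geq2$ is an integer and $D\subset\mathbb{Q}$, then $E(M^{-1},D)$ is a set of synthesis.
\end{proposition}

Thus, when $r^{-1}$ is an integer, an arbitrarily small change of the digits in Theorem~\ref{thm:main} restores synthesis.

\subsection{Examples of every dimension}

Since the ratio in Theorem~\ref{thm:main} is a free parameter, the dimension can be prescribed exactly.

\begin{corollary}\label{cor:dimension}
For every $0<s<1$, there is a strongly separated self-similar subset of $\R$ of Hausdorff dimension $s$ that is not a set of synthesis.
\end{corollary}

\begin{proof}
Choose $N\geq N_0$ so large that $N^{\frac1s-1}\geq N_0$, and put $r=N^{-\frac1s}$. Then $r\leq\frac{1}{N_0N}$, and the set supplied by Theorem~\ref{thm:main} has dimension $\log N/\log(1/r)=s$.
\end{proof}

\section{Proof of synthesis for rational digits}

We begin with the positive result, which is not used in the later sections.

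\begin{proof}[Proof of Proposition~\ref{prop:rational}]
Dilations preserve synthesis, so we may assume that $D\subset\Z$. Write $E=E(M^{-1},D)$. Since $E$ is compact, every $y\in E$ lies in an open interval $J_y$ of length less than one such that, for $l\in\Z$,
\begin{equation}\label{eq:intervals}
(J_y+l)\cap E\ne\emptyset\text{ implies }y+l\in E.
\end{equation}
Finitely many of these intervals, corresponding to points $y_i$, cover $E$. Lifting a partition of unity from $\R/\Z$ gives $\chi_i\in C_c^\infty(J_{y_i})$ with $\sum_i\sum_l\chi_i(t-l)=1$ for $t$ near $E+\Z$. Define
$$T_nf(x)=\sum_i\sum_{l\in\Z}f(M^{-n}(y_i+l))\chi_i(M^nx-l).$$

Let $f=\widehat g\in A(\R)$ vanish on $E$, and let $S$ be a pseudomeasure supported in $E$. Suppose that $x\in E$ and $M^nx-l\in J_{y_i}$. The first $n$ digits of $x$ determine an integer $a$ with $x\in M^{-n}(a+E)\subset E$. Then $J_{y_i}+l-a$ meets $E$, and \eqref{eq:intervals} gives $M^{-n}(y_i+l)\in E$. Hence $T_nf$ vanishes near $E$, and $\langle S,T_nf\rangle=0$.

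Put $e_\lambda(x)=e^{-2\pi i\lambda x}$. Poisson summation gives
$$T_ne_\lambda=\sum_{j\in\Z}b_j(M^{-n}\lambda)e_{\lambda-jM^n},
\text{ where }b_j(\mu)=\sum_ie^{-2\pi i\mu y_i}\widehat{\chi_i}(j-\mu).$$
The sum $\sum_j|b_j(\mu)|$ is bounded uniformly in $\mu$, and $\sum_j|b_j(\mu)-b_j(0)|\to0$ as $\mu\to0$. Moreover, $\sum_jb_j(0)e_{\lambda-jM^n}=e_\lambda$ near $E$. It follows that $\langle S,T_ne_\lambda\rangle$ is bounded uniformly in $n$ and $\lambda$, and tends to $\widehat S(\lambda)$ as $n\to\infty$. Only finitely many terms of $T_nf$ are nonzero on a given bounded interval, so dominated convergence yields
$$0=\langle S,T_nf\rangle=\int g(\lambda)\langle S,T_ne_\lambda\rangle d\lambda\longrightarrow\langle S,f\rangle,$$
as required.
\end{proof}

\section{Construction of the pseudomeasure}\label{sec:pm}

The pseudomeasure lives on a set of sums $x_0+\sum y_jr^j$, where $y_j\in\{0,1,2\}$ and $j$ runs through a very sparse set of positions. In this section $0<r\leq\frac12$ and $x_0\in\R$ are arbitrary. Intervals of positions always consist of integers.

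\subsection{The free positions}

Fix a large absolute constant $k_0$. For $k\geq k_0$ put
$$t_k=34\left\lfloor(5/4)^k\right\rfloor,\qquad w_k=\frac{t_{k+1}-t_k}{34},\qquad I_k=(t_k,t_{k+1}],\qquad\tau_k=t_k+33w_k.$$
We call $I_k$ the $k$th stage. It contains the $32$ blocks
$$P_{k,i}=\left\{t_k+(i-1)w_k+l\left\lfloor\frac{w_k}{k}\right\rfloor:1\leq l\leq k\right\},\qquad1\leq i\leq32,$$
each of which has $k$ elements and lies before $\tau_k$. Let $P$ be the union of all blocks. An element of $P\cap I_k$ is at distance at least $\lfloor w_k/k\rfloor$ from all smaller elements of $P$. We may therefore choose $k_0$ so that
\begin{equation}\label{eq:ratio}
1.24\leq\frac{t_{k+1}}{t_k}\leq1.26\text{ for }k\geq k_0,
\end{equation}
and so that
\begin{equation}\label{eq:sparse}
j-i\geq\sqrt j\text{ for }i<j\text{ in }P,\qquad
\prod_{j\in P}\left(1+\frac2j\right)\leq2,\qquad
\sum_{j\in P}(j+2)2^{-\sqrt j}\leq\frac14.
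\end{equation}
If the integers $b_j$, indexed by $j\in P\cap[1,n]$, satisfy $|b_j|\leq j+2$ and are not all zero, then the first nonzero term dominates their sum, and \eqref{eq:sparse} gives
\begin{equation}\label{eq:independent}
\left|\sum_{j\in P\cap[1,n]}b_jr^j\right|\geq\frac34r^n.
\end{equation}

For $y\in\{0,1,2\}^P$, let $\pi_{k,i}(y)\in\{0,1\}$ be the parity of the number of $j\in P_{k,i}$ with $y_j=2$, and set
$$\sigma_k(y)=\sum_{i=1}^{32}\pi_{k,i}(y)-16.$$
Let $\cC=\{\pm1,\pm2,\pm3,\pm4\}$. For $k\geq k_0$ and $c\in\cC$, let $\Omega_{k,c}$ be the compact set of points $x_0+\sum_{j\in P}y_jr^j$ for which
\begin{equation}\label{eq:pattern}
\sigma_k(y)=-c,\qquad\sigma_{k+1}(y)=4c,\qquad\sigma_l(y)=0\text{ for all other }l\geq k_0.
\end{equation}
The function $\sum_l4^{-l}\sigma_l$ vanishes on every $\Omega_{k,c}$, and it is the model for the function constructed in Section~\ref{sec:function}.

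\subsection{A telescoping series of finite differences}

Define an odd function $v$ on $\cC$ by
$$v(1)=\frac45,\qquad v(2)=-\frac15,\qquad v(3)=\frac{4}{105},\qquad v(4)=-\frac{1}{280}.$$
These are the usual central difference weights, and testing on monomials shows that
\begin{equation}\label{eq:stencil}
\sum_{c\in\cC}v(c)\Pi(c)=\Pi'(0)\text{ for every polynomial }\Pi\text{ of degree at most }8.
\end{equation}

\begin{lemma}\label{lem:pm}
There are probability measures $\nu_{k,c}$ on the sets $\Omega_{k,c}$ and a pseudomeasure $S$ such that, for every Lipschitz function $f\in A(\R)$,
\begin{equation}\label{eq:S}
\langle S,f\rangle=\sum_{k=k_0}^\infty4^{k+1}\sum_{c\in\cC}v(c)\int fd\nu_{k,c}.
\end{equation}
\end{lemma}

\begin{proof}
Given a sequence $s=(s_k)_{k\geq k_0}$ of integers in $[-16,16]$, choose $y\in\{0,1,2\}^P$ at random, independently in different stages, as follows. In stage $k$, choose a uniformly random set of $16+s_k$ of the $32$ blocks to have odd parity. Then fill the blocks independently, each uniformly among the words of its assigned parity. Let $\nu(s)$ be the distribution of $x_0+\sum y_jr^j$. Writing $\one_k$ for the sequence equal to one at $k$ and zero elsewhere, put
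$$\nu_{k,c}=\nu(-c\one_k+4c\one_{k+1}),\qquad
\partial_k=\sum_{c\in\cC}v(c)\nu(c\one_k),$$
and
$$R_k=\sum_{c\in\cC}v(c)\nu_{k,c}+\partial_k-4\partial_{k+1}.$$
We claim that
\begin{equation}\label{eq:remainder}
\|R_k\|_{PM}\lesssim\rho^{5k},\text{ where }\rho=\frac{\sqrt5}{3}.
\end{equation}

Fix a frequency $\lambda$. For a uniformly random word on $P_{k,i}$, the sign $(-1)^{\pi_{k,i}}$ has mean $3^{-k}$. Since $|1+z-z^2|=|1-2i\operatorname{Im}z|\leq\sqrt5$ when $|z|=1$, we also have
$$\left|\mathbb{E}\left[(-1)^{\pi_{k,i}}\prod_{j\in P_{k,i}}e^{-2\pi i\lambda y_jr^j}\right]\right|\leq\rho^k.$$
Let $\alpha_i$ and $\alpha_i+\beta_i$ be the conditional means of the product of exponentials given even and odd parity. If $X$ is its unconditional mean and $X'$ is the mean in the last display, then
$$\alpha_i=\frac{X+X'}{1+3^{-k}}\text{ and }\alpha_i+\beta_i=\frac{X-X'}{1-3^{-k}}.$$
Thus $|\alpha_i|\leq1$ and $|\beta_i|\lesssim\rho^k$. By independence,
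$$\widehat{\nu(s)}(\lambda)=e^{-2\pi i\lambda x_0}\prod_{k\geq k_0}\theta_k(s_k),$$
where $|\theta_k|\leq1$ and
$$\theta_k(s_k)=\mathbb{E}\prod_{i=1}^{32}(\alpha_i+\pi_{k,i}\beta_i)
=\sum_{J\subset\{1,\ldots,32\}}\binom{16+s_k}{\#J}\binom{32}{\#J}^{-1}\prod_{i\notin J}\alpha_i\prod_{i\in J}\beta_i.$$
The terms with $\#J\leq4$ form a polynomial $\Pi_k(s_k)$ of degree at most four, and the other terms contribute $O(\rho^{5k})$.

The stages other than $k$ and $k+1$ contribute a common factor of modulus at most one to all terms of $\widehat{R_k}(\lambda)$. Consequently
$$|\widehat{R_k}(\lambda)|\leq\left|\sum_{c\in\cC}v(c)\bigl(\Pi_k(-c)\Pi_{k+1}(4c)+\Pi_k(c)\Pi_{k+1}(0)-4\Pi_k(0)\Pi_{k+1}(c)\bigr)\right|+O(\rho^{5k}).$$
The expression in parentheses is a polynomial in $c$ of degree at most eight, and its derivative at zero vanishes. The sum is therefore zero by \eqref{eq:stencil}, which proves \eqref{eq:remainder}.

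Since $4\rho^5=\frac{100\sqrt5}{243}<1$, the series
$$S=-4^{k_0+1}\partial_{k_0}+\sum_{k\geq k_0}4^{k+1}R_k$$
converges in the pseudomeasure norm. Its partial sums telescope:
$$-4^{k_0+1}\partial_{k_0}+\sum_{k=k_0}^{n-1}4^{k+1}R_k
=\sum_{k=k_0}^{n-1}4^{k+1}\sum_{c\in\cC}v(c)\nu_{k,c}-4^{n+1}\partial_n.$$
The measures $\nu(c\one_n)$ give the same distribution to the $y_j$ with $j\leq t_n$, and the remaining $y_j$ move a point by at most $2r^{t_n}$. As $\sum v(c)=0$, a Lipschitz function $f$ satisfies $|\int fd\partial_n|\lesssim\operatorname{Lip}(f)r^{t_n}$. Finally $4^nr^{t_n}\to0$, and \eqref{eq:S} follows.
\end{proof}

\section{Construction of the self-similar set}\label{sec:set}

We now place the sets $\Omega_{k,c}$ inside a self-similar set. A finite automaton can compute the parities and check the pattern \eqref{eq:pattern}, provided that it is told which positions belong to which block. We first encode this information, then describe the graph of the automaton, and finally turn its edges into digits.

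\subsection{The schedule}

Consider the finite set of instructions
$$\cK=\{\mathsf B_1,\ldots,\mathsf B_{32}\}\cup\{\mathsf T_p:p\in\Z/30\Z\}\cup\{\mathsf W,\mathsf O,\mathsf X\}.$$
The schedule is the sequence $(\kappa_m^*)_{m\geq1}$ defined as follows. For $k\geq k_0$, it equals $\mathsf B_i$ on $P_{k,i}$, it equals $\mathsf T_{k\bmod30}$ at $\tau_k$, and it equals $\mathsf W$ at $t_{k+1}$. At all other positions it equals $\mathsf O$. The instruction $\mathsf X$ is never scheduled and serves only to adjust the number of digits.

For $k\geq k_0$ let $\Delta_k=I_{k+1}-\tau_k=(w_k,w_k+t_{k+2}-t_{k+1}]$. By \eqref{eq:ratio},
\begin{equation}\label{eq:delays}
\Delta_k\subset\left(\frac{t_{k+1}}{200},\frac{t_{k+1}}{3}\right)\text{ and }t_{k+29}\geq200t_k.
\end{equation}
In particular, the intervals $\Delta_k$ with $k$ in one residue class modulo $30$ are disjoint. Introduce a blank symbol $\ast$. For $p\in\Z/30\Z$ and $n\geq1$, define
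$$a_p(n)=\begin{cases}\kappa^*_{\tau_k+n}&\text{if }n\in\Delta_k\text{ for some }k\geq k_0\text{ with }k\equiv p\pmod{30},\\ \ast&\text{otherwise.}\end{cases}$$
The sequence $a_p$, started at position $\tau_j$, reproduces the schedule during stage $j+1$. The next lemma says that copies started earlier are blank during that stage.

\begin{lemma}\label{lem:timing}
Let $k>k_0$, $m\in I_k$ and $p=k-1\bmod30$. Suppose that $j\geq k_0$, $j\equiv p\pmod{30}$ and $\tau_j<m$. Then $a_p(m-\tau_j)=\kappa_m^*$ if $j=k-1$, and $a_p(m-\tau_j)=\ast$ otherwise.
\end{lemma}

\begin{proof}
The first assertion is the definition. The condition $\tau_j<m$ forces $j\leq k$, so in the remaining case $j\leq k-31$ and $\tau_j<t_{k-30}\leq t_k/200$. Hence $t_k/3<m-\tau_j\leq t_{k+1}$. By \eqref{eq:delays}, this number lies above $\Delta_{k-1}$ and below $\Delta_{k+29}$.
\end{proof}

\subsection{The graph}

A state $q$ consists of a register $\pi\in\{0,1\}^{32}$ and a status, which is one of \emph{fresh}, \emph{waiting}, \emph{active} and \emph{spent}. A state that is not fresh also has a label $(c,p)\in\cC\times\Z/30\Z$. Put $\sigma(q)=\sum_i\pi_i-16$, and let $q_0$ be the fresh state with register zero.

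Let $\Gamma$ be the free abelian group with the following basis: a symbol $[q]$ for each state, a symbol $[\kappa]$ for each instruction, and a symbol $[c,p,\kappa]$ for each label and instruction. We call the three corresponding components of a vector its state part, its instruction part and its label part, and we set $[c,p,\ast]=0$. Let $\Gamma_1$ be the set of vectors whose coordinates all lie in $\{-1,0,1\}$. Define a homomorphism $\varphi:\Gamma\to10\Z$ by sending the $i$th basis vector to $10\cdot3^i$, and let $\Phi$ be the sum of its values on the basis. Then $\varphi$ is injective on $\Gamma_1$ and $|\varphi|\leq\Phi$ there. The number $\Phi$ is an absolute constant.

Let $L\geq0$ be an integer. An edge is a quadruple $e=(q,\kappa,y,\eta)$ consisting of a state $q$, called its source, an instruction $\kappa$, an integer $y$ and a symbol $\eta\in\cK\cup\{\ast\}$, subject to three conditions.
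\begin{enumerate}
\item If $\kappa=\mathsf B_i$, then $y\in\{0,1,2\}$. If $\kappa=\mathsf X$, then $q=q_0$ and $y=10\Phi l$ with $1\leq l\leq L$. In all other cases $y=0$.
\item If $q$ is fresh, then $\eta=\ast$. If $q$ is active, then $\eta=\kappa$. Otherwise $\eta$ is arbitrary.
\item If $\kappa$ is one of the $\mathsf T_p$, then $\sigma(q)\in\cC\cup\{0\}$ when $q$ is fresh, $\sigma(q)=4c$ when $q$ is active and $c$ is the first entry of its label, and $\sigma(q)=0$ otherwise.
\end{enumerate}
The target $q^+(e)$ is obtained from $q$ by the following changes and no others.
\begin{enumerate}
\item[(a)] If $\kappa=\mathsf B_i$ and $y=2$, the $i$th bit of the register is flipped.
\item[(b)] If $\kappa=\mathsf T_p$, the register is reset to zero. If in addition $q$ is fresh and $\sigma(q)\ne0$, the status becomes waiting, with label $(-\sigma(q),p)$. Such an edge is called a \emph{launch} with this label.
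\item[(c)] If $\kappa=\mathsf W$, a waiting state becomes active and an active state becomes spent.
\end{enumerate}
Along a path in this graph, a label never changes once it has been assigned, and there is at most one launch.

The number $N_1$ of edges with $\kappa\ne\mathsf X$ is an absolute constant. Put $N_0=\max\{N_1,10^4\Phi\}$. From now on $N$ and $r$ are as in Theorem~\ref{thm:main} and $L=N-N_1$, so that there are exactly $N$ edges.

\subsection{The digits}

Let $\cY=\{0,1,2\}\cup\{10\Phi l:1\leq l\leq L\}$ and $Q=20\Phi N$. For $\gamma\in[1,2]$ and $(\xi,y)\in\Gamma_1\times\cY$ we have
\begin{equation}\label{eq:size}
|\gamma\varphi(\xi)+y|\leq Q\text{ and }Qr\leq\frac{1}{500}.
\end{equation}
Distinct pairs in $\Gamma_1\times\cY$ satisfy
\begin{equation}\label{eq:separation}
|\gamma\varphi(\xi)+y-\gamma\varphi(\xi')-y'|\geq1.
\end{equation}
This is clear if $\xi=\xi'$. If $\xi\ne\xi'$, then $10\leq\gamma|\varphi(\xi)-\varphi(\xi')|\leq4\Phi$, while $|y-y'|$ is either at most $2$ or at least $10\Phi-2$.

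For an edge $e=(q,\kappa,y,\eta)$ put
$$\chi(e)=[q]+[\kappa]-[c,p,\eta]\in\Gamma_1,$$
where $(c,p)$ is the label of $q$ and the last term is omitted if $q$ is fresh. The pair $(\chi(e),y)$ determines $e$. Define
$$u(e)=\varphi(\chi(e))-r\varphi[q^+(e)]+
\begin{cases}\displaystyle\sum_{n\geq1}\varphi[c,p,a_p(n)]r^n&\text{if }e\text{ is a launch with label }(c,p),\\ 0&\text{otherwise,}\end{cases}$$
and let $d(e)=\gamma u(e)+y$. Let $D$ be the set of these numbers and write $E=E(r,D)$. The numbers $u(e)$ do not depend on $\gamma$, so $D$ has the form stated in Theorem~\ref{thm:main}.

Since $|u(e)-\varphi(\chi(e))|\leq3\Phi r$, the inequalities \eqref{eq:size} and \eqref{eq:separation} show that digits of distinct edges differ by at least $\frac12$ and that $|d(e)|\leq2Q$. Hence $E\subset[-\frac1{100},\frac1{100}]$. For every $\gamma\in[1,2]$, then, $D$ has $N$ elements and $E$ is strongly separated.

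Each $x\in E$ corresponds to a unique sequence of edges $e_m=(q_m,\kappa_m,y_m,\eta_m)$, $m\geq1$. This sequence is arbitrary and need not be a path. With the convention $q^+(e_0)=q_0$, define the defect at position $m$ by
\begin{equation}\label{eq:defect}
\xi_m=\chi(e_m)-[q^+(e_{m-1})]-[\kappa_m^*]+\sum_j[c^{(j)},p^{(j)},a_{p^{(j)}}(m-j)],
\end{equation}
where the sum is over those $j<m$ for which $e_j$ is a launch, and $(c^{(j)},p^{(j)})$ is the label of that launch. The defect depends only on $e_1,\ldots,e_m$, and not on $\gamma$. Collecting powers of $r$ in an absolutely convergent series gives
\begin{equation}\label{eq:U}
\sum_{m\geq1}u(e_m)r^m=U^*+\sum_{m\geq1}\varphi(\xi_m)r^m,
\text{ where }U^*=r\varphi[q_0]+\sum_{m\geq1}\varphi[\kappa_m^*]r^m.
\end{equation}
We take $x_0=\gamma U^*$ in Section~\ref{sec:pm}, so that
\begin{equation}\label{eq:expansion}
x=x_0+\sum_{m\geq1}z_mr^m,\text{ where }z_m=\gamma\varphi(\xi_m)+y_m.
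\end{equation}

\subsection{Regular points}

We say that $x\in E$ is \emph{regular up to $n$} if $\xi_1=\cdots=\xi_n=0$, and we write $G_n$ for the indicator function of this condition on $E$.

Suppose that $G_n(x)=1$. The state and instruction parts of \eqref{eq:defect} show that $e_1,\ldots,e_n$ is a path from $q_0$ whose instructions follow the schedule. In particular, for $j\leq n$ we have $y_j\in\{0,1,2\}$ if $j\in P$ and $y_j=0$ otherwise. The label part forces the symbols $\eta_j$, so the path is determined by these $y_j$. It contains at most one launch, and a launch can occur only at some $\tau_j$. It then has label $(-\sigma_j(y),j\bmod30)$, and the state becomes active at position $t_{j+1}$ and spent at position $t_{j+2}$, as far as these positions do not exceed $n$.

For $k>k_0$, define $h_k:E\to\cC\cup\{0\}$ as follows. If $G_{t_k}(x)=1$ and $q^+(e_{t_k})$ is active with label $(c,p)$, put $h_k(x)=c$. Otherwise put $h_k(x)=0$. Part (ii) of the next lemma is the property for which the digits were designed.

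\begin{lemma}\label{lem:regular}
The following statements hold for every $\gamma\in[1,2]$.
\begin{enumerate}
\item[(i)] If $G_{m-1}(x)=1$, then $\xi_m\in\Gamma_1$, and both $\sum_{j>m}|z_j|r^j$ and $\sum_{j>m}|\varphi(\xi_j)|r^j$ are at most $r^m/10$.
\item[(ii)] For $k>k_0$ and $m\in I_k$, there is a function $F_m:\Gamma_1\to\cC\cup\{0\}$ with $F_m(0)=0$ such that $h_k(x)=F_m(\xi_m)$ whenever $G_{m-1}(x)=1$ and $\xi_m\ne0$.
\item[(iii)] If $k>k_0$ and $G_{t_{k+1}}(x)=1$, then $\sigma_k(y)=4h_k(x)-h_{k+1}(x)$.
\item[(iv)] Each $\Omega_{k,c}$ is contained in $E$. On this set $h_{k+1}=c$, and $h_n=0$ for all other $n>k_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There is at most one launch before $m$. Each of the three parts of $\xi_m$ therefore has at most one positive and one negative term, and $\xi_m\in\Gamma_1$. For $i\geq1$ there are at most $i+1$ launches before $m+i$, so $|\varphi(\xi_{m+i})|\leq(i+6)\Phi$. Both this number and $|z_{m+i}|$ are at most $2iQ$, and $\sum_{i\geq1}2iQr^i\leq8Qr\leq\frac1{10}$.

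(ii) Let $q'=q^+(e_{m-1})$. No instruction $\mathsf W$ is scheduled strictly between $t_k$ and $m$. Hence $q'$ is active if and only if $h_k(x)\ne0$, and in that case $h_k(x)$ is the first entry of its label. The state part of $\xi_m$ is $[q_m]-[q']$. If it is nonzero, its negative coordinate identifies $q'$, and with it $h_k(x)$.

Suppose that the state part vanishes, so that $q_m=q'$. If $q'$ is fresh, the label part of $\xi_m$ is zero. Otherwise there has been exactly one launch before $m$, at some $\tau_j$ and with label $(c,p)$, where $p=j\bmod30$. The label part is then
$$[c,p,a_p(m-\tau_j)]-[c,p,\eta_m].$$
If $q'$ is active, then $j=k-1$ and $\eta_m=\kappa_m$, so Lemma~\ref{lem:timing} gives
$$\xi_m=[\kappa_m]-[\kappa_m^*]+[c,p,\kappa_m^*]-[c,p,\kappa_m].$$
As $\xi_m\ne0$, we have $\kappa_m\ne\kappa_m^*$. The label part thus has a positive coordinate with middle index $k-1\bmod30$, and the first index of that coordinate is $h_k(x)$. If $q'$ is waiting or spent, then $j\ne k-1$. By Lemma~\ref{lem:timing}, either $p\ne k-1\bmod30$ or $a_p(m-\tau_j)=\ast$, and there is no such positive coordinate. So when the state part vanishes, $h_k(x)$ is the first index of a positive coordinate with middle index $k-1\bmod30$ if there is one, and is zero if there is none. In every case $h_k(x)$ is determined by $m$ and $\xi_m$. We set $F_m=0$ at zero and at the vectors that do not occur.

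(iii) The register is zero at the beginning of stage $k$, so the source $q$ of $e_{\tau_k}$ satisfies $\sigma(q)=\sigma_k(y)$. This source is not waiting. If it is fresh, then $h_k=0$ and $h_{k+1}=-\sigma_k$. If it is active, then $\sigma_k=4h_k$ and $h_{k+1}=0$. If it is spent, all three numbers vanish.

(iv) Let $y$ satisfy \eqref{eq:pattern}, and put $y_m=0$ for $m\notin P$. Start at $q_0$ and follow the scheduled instructions with these values $y_m$, taking $\eta_m=\ast$ for $m\leq\tau_k$ and $\eta_m=a_p(m-\tau_k)$ for $m>\tau_k$, where $p=k\bmod30$. There is a launch at $\tau_k$ with label $(c,p)$, and the source of the $m$th step is active exactly when $m\in I_{k+1}$. For those $m$ we have $\eta_m=\kappa_m^*$, so condition (2) in the definition of an edge holds. Condition (3) holds by \eqref{eq:pattern}. We obtain an infinite path on which all defects vanish, and by \eqref{eq:expansion} it represents the point $x_0+\sum y_jr^j$. The state reached at $t_n$ is active exactly when $n=k+1$.
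\end{proof}

\section{Construction of the function}\label{sec:function}

The functions $4^{-n}h_n$ tend to zero uniformly on $E$, and we will see that their Lipschitz extensions all have pairing one with $S$. It remains to choose extensions that converge in $A(\R)$. This requires extending $G_n$ with a norm that does not grow with the number of free positions before $n$. Constants in this section may depend on $N$ and $r$.

\subsection{The choice of the parameter}

For $m\geq1$ put
$$\Lambda_m=\left\{\sum_{j\in P,\ j<m}b_jr^j:b_j\in\Z,\ |b_j|\leq j+2\right\}.$$
For almost every $\gamma$, a point of $E$ with an early nonzero defect stays away from $x_0+\Lambda_m$.

\begin{lemma}\label{lem:generic}
For almost every $\gamma\in[1,2]$ there is $k_1>k_0$ with the following property. If $k\geq k_1$, $m\in I_k$, $x\in E$ and $\operatorname{dist}(x-x_0,\Lambda_m)\leq r^{m-1}$, then $x$ is regular up to $m-k^4$.
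\end{lemma}

\begin{proof}
Suppose that the conclusion fails for $\gamma$ at stage $k$. Then there are $m\in I_k$, $\lambda\in\Lambda_m$ and $x\in E$ with $|x-x_0-\lambda|\leq r^{m-1}$, such that the first nonzero defect of $x$ occurs at a position $i\leq m-k^4$. Put
$$U_m=\sum_{j\leq m}u(e_j)r^j\text{ and }Y_m=\sum_{j\leq m}y_jr^j.$$
Since $x-\gamma U_m-Y_m\in r^mE$, we have
\begin{equation}\label{eq:bad}
|\gamma(U_m-U^*)+Y_m-\lambda|\leq2r^{m-1}.
\end{equation}
By Lemma~\ref{lem:regular}(i), $\xi_i$ is a nonzero element of $\Gamma_1$, so $|\varphi(\xi_i)|\geq10$. The same lemma and \eqref{eq:U} give $|\sum_{j\geq1}u(e_j)r^j-U^*|\geq9r^i$. The terms with $j>m$ contribute at most $r^m$, and hence $|U_m-U^*|\geq r^i$. For given $m$, $i$, $\lambda$ and $e_1,\ldots,e_m$, the inequality \eqref{eq:bad} therefore confines $\gamma$ to an interval of length at most $4r^{m-i-1}$.

We count these data, none of which depends on $\gamma$. There are at most $t_{k+1}^2$ pairs $(m,i)$. At most $32k^2$ elements of $P$ precede $m$, so $\#\Lambda_m\leq(2t_{k+1}+5)^{32k^2}$. The word $e_1,\ldots,e_{i-1}$ is determined by its values $y_j$, and so has at most $3^{32k^2}$ possibilities. The word $e_i,\ldots,e_m$ has at most $N^{m-i+1}$ possibilities. Since $Nr\leq\frac12$ and $m-i\geq k^4$, the parameters that fail at stage $k$ lie in a set of measure at most
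$$t_{k+1}^2(6t_{k+1}+15)^{32k^2}\cdot4Nr^{-1}2^{-k^4}=e^{O(k^3)}2^{-k^4}.$$
This is summable in $k$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

Fix such a $\gamma$. By \eqref{eq:sparse} we may increase $k_1$ so that, for $k\geq k_1$ and $m\in I_k$, we have $m-k^4\geq1$ and the set
$$B_m=P\cap(m-k^4,m)$$
has at most one element.

\subsection{Localization with bounded norm}

The next lemma uses the standard construction of a local unit as a convolution of two indicator functions, as in \cite[Theorem~2.6.1]{Ru62}.

\begin{lemma}\label{lem:local}
Let $k\geq k_1$ and $m\in I_k$. Let $B_m\subset B\subset P\cap[1,m)$, $\omega\in\{0,1,2\}^B$ and $(\xi,y)\in\Gamma_1\times\cY$. There is a Lipschitz function $\psi\in A(\R)$ with $\|\psi\|_A\leq2$ whose restriction to $E$ is the indicator function of
$$Z=\{x\in E:G_{m-1}(x)=1,\ y_j=\omega_j\text{ for }j\in B,\ \xi_m=\xi,\ y_m=y\}.$$
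\end{lemma}

\begin{proof}
Put $n=m-k^4$, $\delta=r^m/10$ and $J=(P\cap[1,m))\setminus B$, so that $J\subset[1,n]$. Let
$$x_1=x_0+\sum_{j\in B}\omega_jr^j+(\gamma\varphi(\xi)+y)r^m,$$
and define, with integer coefficients $b_j$,
$$K=x_1+\left\{\sum_{j\in J}b_jr^j:0\leq b_j\leq2\right\}+[-\delta,\delta],\qquad
V=\left\{\sum_{j\in J}b_jr^j:0\leq b_j<j\right\}+[-\delta,\delta].$$
By \eqref{eq:independent}, the intervals that make up $V$ are disjoint, so $|V|=2\delta\prod_{j\in J}j$. Together with \eqref{eq:sparse}, this gives
$$|K+V|\leq4\delta\prod_{j\in J}(j+2)\leq4|V|.$$
Define
$$\psi(x)=\frac{|(x+V)\cap(K+V)|}{|V|}.$$
This is $|V|^{-1}$ times the convolution of the indicator functions of $K+V$ and $-V$. It is Lipschitz because these sets are finite unions of intervals. Plancherel's theorem and the Cauchy--Schwarz inequality give $\|\psi\|_A\leq(|K+V|/|V|)^{\frac12}\leq2$. Moreover, $\psi=1$ on $K$ and $\psi=0$ outside $K+V-V$. By \eqref{eq:expansion} and Lemma~\ref{lem:regular}(i) we have $Z\subset K$, so it suffices to show that every $x\in E\cap(K+V-V)$ belongs to $Z$.

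For such a point,
\begin{equation}\label{eq:approx}
\left|x-x_0-\sum_{j\leq m}z_j'r^j\right|\leq3\delta,
\end{equation}
where $z_j'$ is an integer in $[1-j,j+1]$ for $j\in J$, $z_j'=\omega_j$ for $j\in B$, $z_j'=0$ for the other $j<m$, and $z_m'=\gamma\varphi(\xi)+y$. In particular, $\operatorname{dist}(x-x_0,\Lambda_m)\leq Qr^m+3\delta\leq r^{m-1}$, and $x$ is regular up to $n$ by Lemma~\ref{lem:generic}.

For $j>n$ we have $|z_j'|\leq Q$, and hence $\sum_{l<j\leq m}|z_j'|r^j\leq r^l/10$ for $l\geq n$. Comparing \eqref{eq:approx} with \eqref{eq:expansion} and using Lemma~\ref{lem:regular}(i), we find that
\begin{equation}\label{eq:compare}
\left|\sum_{j\leq l}(z_j-z_j')r^j\right|\leq\frac{r^l}{2}\text{ whenever }n\leq l\leq m\text{ and }G_{l-1}(x)=1.
\end{equation}
First take $l=n$. For $j\leq n$, the differences $z_j-z_j'=y_j-z_j'$ are integers of modulus at most $j+2$ that vanish off $P$, so they are all zero by \eqref{eq:independent}. Now let $n<l\leq m$, and suppose that $G_{l-1}(x)=1$ and that $z_j=z_j'$ for $j<l$. Then \eqref{eq:compare} gives $|z_l-z_l'|\leq\frac12$. Since $\xi_l\in\Gamma_1$, it follows from \eqref{eq:separation} that $(\xi_l,y_l)=(0,z_l')$ if $l<m$, and that $(\xi_l,y_l)=(\xi,y)$ if $l=m$. Induction on $l$ proves that $x\in Z$.
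\end{proof}

\begin{lemma}\label{lem:increment}
For $k\geq k_1$ there is a Lipschitz function $g_k\in A(\R)$ such that
$$g_k=h_k-\frac14h_{k+1}\text{ on }E\qquad\text{and}\qquad\|g_k\|_A\lesssim3^k.$$
\end{lemma}

\begin{proof}
On $E$ we have the identity
\begin{equation}\label{eq:identity}
h_k-\frac14h_{k+1}=\sum_{m\in I_k}G_{m-1}F_m(\xi_m)+\frac14G_{t_{k+1}}\left(\sum_{i=1}^{32}\pi_{k,i}-16\right),
\end{equation}
where each product is understood to be zero when its indicator factor is zero. Indeed, both sides vanish if $G_{t_k}=0$. If the first nonzero defect occurs at $m\in I_k$, then $h_{k+1}=0$, and only the $m$th term can contribute on the right. That term equals $h_k$ by Lemma~\ref{lem:regular}(ii). If $G_{t_{k+1}}=1$, the identity is Lemma~\ref{lem:regular}(iii).

The function $G_{m-1}F_m(\xi_m)$ is a linear combination, with coefficients of modulus at most four, of at most $3\,\#\Gamma_1\,\#\cY$ of the indicator functions in Lemma~\ref{lem:local} with $B=B_m$. It therefore has a Lipschitz extension of norm $O(1)$, and the first sum in \eqref{eq:identity} has one of norm $O(t_{k+1})=O((5/4)^k)$.

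For the remaining terms, apply Lemma~\ref{lem:local} with $m=t_{k+1}$, $\xi=0$ and $y=0$. Taking $B=B_m$ and summing over $\omega$ extends $G_{t_{k+1}}$ with norm at most $6$. Taking $B=B_m\cup P_{k,i}$ and summing over the words $\omega$ that have odd parity on $P_{k,i}$ extends $G_{t_{k+1}}\pi_{k,i}$ with norm at most $2\cdot3^{k+1}$. Inserting these extensions in \eqref{eq:identity} gives $g_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $D$ and $E$ be as in Section~\ref{sec:set}, with $\gamma$ as in Lemma~\ref{lem:generic}. We have already checked that $D$ has $N$ elements of the required form and that $E$ is strongly separated. Let $S$ be the pseudomeasure of Lemma~\ref{lem:pm}. By Lemma~\ref{lem:regular}(iv), all of the measures $\nu_{k,c}$ are supported in $E$. Thus \eqref{eq:S} shows that $S$ annihilates every test function supported off $E$, and $S$ is supported in $E$.

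The function $h_{k_1}$ depends on finitely many digits, so $4^{-k_1}h_{k_1}$ is the restriction to $E$ of some $f_{k_1}\in C_c^\infty(\R)$. For $n>k_1$ define
$$f_n=f_{k_1}-\sum_{k=k_1}^{n-1}4^{-k}g_k.$$
Each $f_n$ is a Lipschitz function in $A(\R)$, and $f_n=4^{-n}h_n$ on $E$. Since $\|g_k\|_A\lesssim3^k$, the sequence $f_n$ converges in $A(\R)$, and hence uniformly, to a function $f$. As $|h_n|\leq4$, the limit $f$ vanishes on $E$.

We now apply \eqref{eq:S} to $f_n$. By Lemma~\ref{lem:regular}(iv), only the term $k=n-1$ contributes, and \eqref{eq:stencil} gives
$$\langle S,f_n\rangle=4^n\sum_{c\in\cC}v(c)4^{-n}c=1.$$
Letting $n\to\infty$, we obtain $\langle S,f\rangle=1$. Therefore $E$ is not a set of synthesis.
\end{proof}

\begin{remark}
The constant $N_0$ is very large, because the digit set has to contain a copy of the graph, and we have not tried to reduce it. In particular, Theorem~\ref{thm:main} does not decide the classical special case of the two-digit sets $E(r,\{0,1\})$ when $r^{-1}>2$ is not a Pisot number. It does show that a proof of synthesis for those sets would have to use more than self-similarity and separation.
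\end{remark}

\begin{thebibliography}{99}

\bibitem{He56} C. S. Herz, \emph{Spectral synthesis for the Cantor set}, Proc. Nat. Acad. Sci. U.S.A. \textbf{42} (1956), 42--43.

\bibitem{Hu81} J. E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. \textbf{30} (1981), 713--747.

\bibitem{KS63} J.-P. Kahane and R. Salem, \emph{Ensembles parfaits et s\'eries trigonom\'etriques}, Hermann, Paris, 1963.

\bibitem{Ma59} P. Malliavin, \emph{Impossibilit\'e de la synth\`ese spectrale sur les groupes ab\'eliens non compacts}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{2} (1959).

\bibitem{Me72} Y. Meyer, \emph{Algebraic numbers and harmonic analysis}, North-Holland, Amsterdam, 1972.

\bibitem{Ru62} W. Rudin, \emph{Fourier analysis on groups}, Interscience, New York, 1962.

\bibitem{Sn69} R. Schneider, \emph{Some theorems in Fourier analysis on symmetric sets}, Pacific J. Math. \textbf{31} (1969).

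\bibitem{Sr71} J.-P. Schreiber, \emph{Nombres de Pisot et travaux d'Yves Meyer}, S\'eminaire Bourbaki 1969/70, exp. no. 379 (1971), 269--279.

\bibitem{Sw48} L. Schwartz, \emph{Sur une propri\'et\'e de synth\`ese spectrale dans les groupes non compacts}, C. R. Acad. Sci. Paris \textbf{227} (1948), 424--426.

\bibitem{Va67} N. Th. Varopoulos, \emph{Tensor algebras and harmonic analysis}, Acta Math. \textbf{119} (1967), 51--112.

\bibitem{Vl26} V. Vlas\'ak, \emph{Separating the polar of sets of uniqueness from the polars of all $H^{(d)}$-sets}, preprint (2026), arXiv:2611.02241.

\end{thebibliography}

\end{document}
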